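\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bary}{\mathrm{bar}_{DH,\zeta}(\Delta^+)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
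\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A Short Proof of the K-Stability Criterion for Fano Spherical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short algebraic proof of Delcroix's barycenter criterion for the
modified K-stability of a $\QQ$-Fano spherical variety. An explicit volume
form, inverse to a wedge product of vector fields, determines the
anticanonical ring of every equivariant special test configuration. The
criterion then follows from Weyl's dimension formula. No colored fans,
resolutions of singularities or valuative criteria are needed.
\end{abstract}

\maketitle

\section*{Introduction}

The existence of a Kähler-Einstein metric or of a Kähler-Ricci soliton on a
Fano manifold is governed by K-stability, and Datar and Székelyhidi
\cite{DS16} showed that it suffices to test K-stability on degenerations that
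respect the symmetries of the manifold. Delcroix \cite{Del20} carried out this
test for all spherical Fano varieties. The answer depends only on the position
of a barycenter of the moment polytope. The aim of this article is to derive
his theorem from highest weight theory and one triangular determinant.

We need some notations to state it. Let $G$ be a connected complex reductive
group, $B$ a Borel subgroup with maximal torus $T$, and $\kappa$ the Killing
form. Let $X$ be a \emph{$\QQ$-Fano spherical variety}, that is, a normal
projective $G$-variety with an open $B$-orbit, such that $K_X^{-1}$ is an ample
$\QQ$-line bundle. Its \emph{moment polytope} $\Delta^+$ is the closure of the
set of all $\lambda/k$, with $\lambda$ a highest weight of $H^0(X,K_X^{-k})$.
Following \cite{Del20}, we write $\Phi_{Q^u}$ for the set of positive roots not
orthogonal to $\Delta^+$, and $2\rho_Q$ for their sum.

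The weights of the $B$-semi-invariant rational functions on $X$ form a lattice
$\cM$, with dual $\cN$. For $m\in\cM$, let $f_m$ be the unique such function of
weight $m$ which equals $1$ at a fixed point of the open $B$-orbit. A
$G$-invariant $\QQ$-valued valuation $v$ of $\CC(X)$ defines the element
$m\mapsto v(f_m)$ of $\cN\otimes\QQ$, and these elements form the
\emph{valuation cone} $\cV$. Set
\[
\Xi=\{p\in\cM\otimes\RR \,;\, \langle p,\xi\rangle\leq 0
\text{ for all }\xi\in\cV\}.
\]
Fix an element $\zeta$ of the linear part of the closure $\overline{\cV}$. It
defines a holomorphic vector field commuting with $G$
(Section~\ref{sec_val}). Let $\bary$ be the barycenter of $\Delta^+$ for the
measure
\[
e^{2\langle p-2\rho_Q,\zeta\rangle}\prod_{\alpha\in\Phi_{Q^u}}\kappa(\alpha,p)\,dp,
\]
where $dp$ is a Lebesgue measure on the affine span of $\Delta^+$. We will see
that this span is $2\rho_Q+\cM\otimes\RR$, so the lift of $\zeta$ chosen in
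\cite{Del20} can be omitted.

\begin{thma}[Delcroix]
If $X$ is smooth, the following conditions are equivalent.
\begin{enumerate}
\item $X$ carries a Kähler-Ricci soliton with vector field $\zeta$.
\item $\bary\in 2\rho_Q+\mathrm{Relint}(\Xi)$.
\item $X$ is modified K-stable for $\zeta$ with respect to $G$-equivariant
special test configurations.
\item $X$ is modified K-stable for $\zeta$.
\end{enumerate}
For singular $X$, conditions \textup{(2)} and \textup{(3)} remain equivalent.
In all cases, the semistable version of \textup{(3)} is equivalent to
$\bary\in 2\rho_Q+\Xi$.
\end{thma}

Conditions (1), (3) and (4) are equivalent on every Fano manifold by
\cite{DS16,BWN}, and we quote this exactly as \cite{Del20} does. The content of
\cite{Del20}, and what we prove again here, is the comparison of (3) with the
barycenter. It results from two statements.

\begin{thmb}
The $G$-equivariant special test configurations for $X$ are the varieties
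$\cX_\xi=\Proj\cR(\xi)$, for $\xi\in\cV\cap\cN$, where $\cR(\xi)$ is the Rees
algebra \eqref{eq_rees}. The central fiber of $\cX_\xi$ is isomorphic to $X$ if
and only if $-\xi\in\cV$, and $\cX_\xi$ is then a product.
\end{thmb}

\begin{thmc}
There is a constant $C>0$ such that, for all $\xi\in\cV\cap\cN$, the modified
Donaldson-Futaki invariant of $\cX_\xi$ is
\[
\mathrm{DF}_\zeta(\cX_\xi)=C\,\langle 2\rho_Q-\bary,\xi\rangle .
\]
\end{thmc}

Several proofs of the criterion are known. The original one builds test
configurations from colored fans, degenerates their central fibers further to
horospherical varieties, and computes curvature forms there. Delcroix
\cite{Del23} (for $\zeta=0$) and Li, Li and Wang \cite{LLW} later encoded all
equivariant test configurations by piecewise linear functions and obtained
uniform stability as well. They rely on the theory of spherical embeddings and
on Brion's description of ample and anticanonical divisors. A third approach,
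through valuations, is due to Golota \cite{Gol20} and Yin \cite{Yin}. Its
formula for the stability threshold was recently simplified by Zheng
\cite{Zhe}. Yin's proof is the closest to ours, as it also applies Weyl's
formula to the filtration given by an invariant valuation. It requires in
addition the log discrepancies of these valuations, which come from toroidal
resolutions and Brion's anticanonical divisor, and general valuative criteria
for stability.

We replace these inputs by the following observation. Write down a wedge
product $\sigma$ of vector fields of the action, and a rational form of top
degree
\[
\Omega=\bigwedge_\alpha dx_\alpha\wedge\bigwedge_i\frac{df_{m_i}}{f_{m_i}},
\]
where each $x_\alpha$ is a quotient of two sections in one simple $G$-module.
The pairing $\Omega(\sigma)$ is a triangular determinant, equal to a non zero
constant. On an equivariant special test configuration, $\sigma$ has no pole
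along the central fiber because $G$ acts, and $\Omega$ has none because of its
shape. So neither has a zero there. This determines the test configuration,
together with all the weights that enter its Donaldson-Futaki invariant. The
only structure theorem on spherical varieties that the proof of the criterion
quotes is that $\cV$ is a finitely generated convex cone \cite{BP87,Kno91}. It
is used at the last step, to recognize a relative interior.

Most of the ingredients are classical, and we include their proofs because they
are short. Section~\ref{sec_pol} is due to Brion \cite{Bri89}, and
Section~\ref{sec_val} is standard (see \cite{Kno91,Tim11}). The section $\sigma$
is Brion's \cite{Bri97}. Its expression as a wedge product, its weight and its
order along invariant divisors are obtained in \cite[Section~4]{GH15} from the
structure theory of spherical varieties. The functions $x_\alpha$ come from
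Knop's proof of the local structure theorem \cite{Kno94}. Degeneration by Rees
algebras is Popov's method \cite{Pop87}; see \cite{AB04,LL} for spherical
varieties and \cite{BHJ17} for general test configurations. Our contribution is
the use of the pair $(\sigma,\Omega)$ on the total space of a test
configuration, which lets these elementary facts suffice.

Section~\ref{sec_not} fixes conventions. In Section~\ref{sec_ring} we describe
the anticanonical ring and construct $\sigma$ and $\Omega$. Theorem~B is proved
in Section~\ref{sec_tc}. Section~\ref{sec_crit} contains the proofs of
Theorems~C and~A, and an example.

\section{Notations}
\label{sec_not}

Let $U$ be the unipotent radical of $B$, $\Phi^+$ the set of positive roots,
$\rho$ their half sum, and $V_\lambda$ the simple $G$-module of highest weight
$\lambda$. Lie algebras are denoted by fraktur letters. We choose root vectors
$e_\alpha$ such that $\lambda([e_\alpha,e_{-\alpha}])=\kappa(\alpha,\lambda)$
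for every weight $\lambda$.

Groups act on functions by $(g\cdot f)(x)=f(g^{-1}x)$, and likewise on forms
and vector fields. By differentiation $\mathfrak{g}$ acts by derivations on the
functions of a $G$-variety, so we regard its elements as vector fields.

Throughout, $X$ is a $\QQ$-Fano spherical variety of dimension $n$, and $d$ is
the rank of $\cM$. Fix $r>0$ such that $K_X^{-r}$ is a very ample line bundle.
The letter $k$ always denotes a non negative multiple of $r$. We set
\[
R_k=H^0(X,K_X^{-k})=H^0\big(X_{\mathrm{reg}},(\Lambda^nTX_{\mathrm{reg}})^{\otimes k}\big),
\qquad R=\bigoplus_k R_k .
\]
The group $\Aut(X)$ acts canonically on the domain $R$, and $X=\Proj R$.

\section{Anticanonical rings of spherical varieties}
\label{sec_ring}

\subsection{The moment polytope}
\label{sec_pol}

Let $\Delta_k$ be the set of highest weights of $R_k$. Choose a $B$-eigenvector
$s_0\in R_r$ and denote its weight by $r\chi$.

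\begin{prop}
\label{prop_pol}
We have $R_k=\bigoplus_{\lambda\in\Delta_k}R_{k,\lambda}$ with
$R_{k,\lambda}\simeq V_\lambda$. The set $\Delta^+$ is a rational polytope, and
$\Delta_k=k\Delta^+\cap(k\chi+\cM)$. Every $m\in\cM$ is a difference of two
elements of some $\Delta_k$, so the affine span of $\Delta^+$ is
$\chi+\cM\otimes\RR$.
\end{prop}

\begin{proof}
Up to scalars, the $B$-eigenvectors of $R_k$ are those sections
$f_ms_0^{k/r}$ which have no pole. In particular there are no multiplicities.
Poles can only occur along the finitely many prime divisors $D$ outside the open
$B$-orbit, so the condition is
\[
\ord_D(f_m)+\tfrac{k}{r}\ord_D(s_0)\geq 0\quad\text{for all such }D.
\]
It says that $m/k$ lies in a rational polyhedron which contains $0$ and does
not depend on $k$. This polyhedron is thus $\Delta^+-\chi$, and it is bounded
because $R_r$ is finite dimensional. Finally, given $m$, the $B$-module
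$\{s\in R_k \,;\, f_ms\in R_k\}$ is non zero for large $k$, by ampleness. It
contains a $B$-eigenvector, whence $m\in\Delta_k-\Delta_k$.
\end{proof}

As $\Delta^+$ consists of dominant weights, the polynomial
$P(p)=\prod_{\alpha\in\Phi_{Q^u}}\kappa(\alpha,p)$ is positive on its relative
interior. Let $\mu$ be the probability measure on $\Delta^+$ proportional to
$P\,dp$.

\begin{cor}
\label{cor_weyl}
We have $n=d+|\Phi_{Q^u}|$, and for any continuous function $\varphi$ on
$\Delta^+$,
\[
\lim_{k\to\infty}\frac{1}{\dim R_k}\sum_{\lambda\in\Delta_k}
\varphi(\lambda/k)\dim V_\lambda=\int_{\Delta^+}\varphi\,d\mu .
\]
\end{cor}

\begin{proof}
Weyl's formula gives, uniformly for $\lambda\in\Delta_k$,
\[
\dim V_\lambda=\prod_{\alpha\in\Phi^+}
\Big(1+\frac{\kappa(\alpha,\lambda)}{\kappa(\alpha,\rho)}\Big)
=c\,k^{|\Phi_{Q^u}|}\big(P(\lambda/k)+O(1/k)\big)
\]
with $c>0$. By Proposition~\ref{prop_pol}, the sum in the statement is then a
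Riemann sum, equal to $c'k^{d+|\Phi_{Q^u}|}(\int\varphi P\,dp+o(1))$ with
$c'>0$. For $\varphi=1$ it is $\dim R_k$, which grows like $k^n$. Both claims
follow.
\end{proof}

\subsection{An anticanonical section and its inverse}

Choose $k>0$ and $\lambda\in\Delta_k$ with $\lambda/k$ in the relative interior
of $\Delta^+$, and a highest weight vector $s\in R_{k,\lambda}$. For a positive
root $\alpha$, the vector $e_{-\alpha}s$ is non zero exactly when
$\kappa(\alpha,\lambda)\neq0$, that is, when $\alpha\in\Phi_{Q^u}$. For these
roots, set
\[
x_\alpha=\frac{e_{-\alpha}s}{s}\in\CC(X).
\]
Let $m_1,\ldots,m_d$ be a basis of $\cM$, and choose
$h_1,\ldots,h_d\in\mathfrak{t}$ with $m_i(h_j)=\delta_{ij}$. Order
$\Phi_{Q^u}$ by increasing height and define
\[
\sigma=\bigwedge_{\alpha\in\Phi_{Q^u}}e_\alpha\wedge\bigwedge_{i=1}^d h_i,
\qquad
\Omega=\bigwedge_{\alpha\in\Phi_{Q^u}}dx_\alpha\wedge
\bigwedge_{i=1}^d\frac{df_{m_i}}{f_{m_i}} .
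\]
Both products have $n$ factors, by Corollary~\ref{cor_weyl}. So $\sigma$ is a
regular section of $K_X^{-1}$ over $X_{\mathrm{reg}}$, and $\Omega$ is a
rational section of $K_X$.

\begin{prop}
\label{prop_sigma}
The function $\Omega(\sigma)$ is a non zero constant, and $\sigma$ is a
$B$-eigenvector of weight $2\rho_Q$.
\end{prop}

\begin{proof}
Let $\alpha,\beta\in\Phi_{Q^u}$. Since $e_\beta s=0$, we have
$e_\beta x_\alpha=(e_\beta e_{-\alpha}s)/s$. If $\beta=\alpha$, this equals
$\kappa(\alpha,\lambda)$. If $\beta$ comes after $\alpha$, it vanishes, because
$\lambda-\alpha+\beta$ is not a weight of $V_\lambda$. Moreover
$e_\beta f_{m_i}=0$ and $h_jf_{m_i}=\delta_{ij}f_{m_i}$. The determinant
$\Omega(\sigma)$ is therefore block triangular, with one triangular block and
one identity block, and
\[
\Omega(\sigma)=\prod_{\alpha\in\Phi_{Q^u}}\kappa(\alpha,\lambda)\neq 0 .
\]

The space $\CC s+\mathfrak{g}s$ is $B$-stable and is spanned by $s$ and the
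$e_{-\alpha}s$. Hence the span of the $dx_\alpha$ is $B$-stable, and
$dx_\alpha$ has weight $-\alpha$ under $T$. The forms $df_m/f_m$ are
$B$-invariant. Thus $\Omega$ is a $B$-eigenvector of weight $-2\rho_Q$, and
$\sigma$ is one of the opposite weight.
\end{proof}

We may now take $s_0=\sigma^r$ and $\chi=2\rho_Q$. The module $R_{k,\lambda}$
then has the highest weight vector
\begin{equation}
\label{eq_hw}
f_m\,\sigma^k,\qquad\text{where } m=\lambda-2k\rho_Q .
\end{equation}

\subsection{Valuations and equivariant automorphisms}
\label{sec_val}

Given $\xi\in\cN$, call the integer $\langle\lambda-2k\rho_Q,\xi\rangle$ the
\emph{$\xi$-degree} of $R_{k,\lambda}$. Let $R^{(a)}$ be the sum of the
$R_{k,\lambda}$ of $\xi$-degree $a$, so that $R=\bigoplus_{a\in\ZZ}R^{(a)}$ as
a $G$-module.

\begin{lem}
\label{lem_val}
Assume that $\xi$ is defined by a $G$-invariant valuation $v$. For
$0\neq s\in R_k$, the number $w(s)=v(s/\sigma^k)$ is the least $\xi$-degree of a
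non zero component of $s$. In particular,
$R^{(a)}R^{(b)}\subset\bigoplus_{c\geq a+b}R^{(c)}$.
\end{lem}

\begin{proof}
For $g\in G$, invariance of $v$ gives $w(gs)=w(s)+v(g\sigma^k/\sigma^k)$. Now $w$
takes finitely many values on $R_k\setminus\{0\}$, since vectors with distinct
values are linearly independent. So the shift $v(g\sigma^k/\sigma^k)$ is zero.
Each subspace $\{w\geq a\}$ of $R_k$ is thus a $G$-submodule. It is the sum of
those $R_{k,\lambda}$ whose highest weight vector \eqref{eq_hw} it contains,
and $w(f_m\sigma^k)=\langle m,\xi\rangle$. The last claim holds because $w$ is
additive on products.
\end{proof}

An element of the group $\Aut_G(X)$ of automorphisms commuting with $G$ fixes
the vector fields of $\mathfrak{g}$, hence fixes $\sigma$. By \eqref{eq_hw}, it
acts on $R_{k,\lambda}$ by the scalar by which it acts on
$f_{\lambda-2k\rho_Q}$. In particular $\Aut_G(X)$ is a subgroup of the torus
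$\mathrm{Hom}(\cM,\CC^*)$.

\begin{lem}
\label{lem_lin}
For $\xi\in\cN$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\xi$ and $-\xi$ belong to $\cV$;
\item[(b)] $R=\bigoplus_aR^{(a)}$ is a grading of the algebra $R$;
\item[(c)] some one parameter subgroup of $\Aut_G(X)$ acts on each $f_m$ with
weight $\langle m,\xi\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{lem_val}, applied to $\xi$ and $-\xi$, shows that (a) implies (b).
If (b) holds, the least degree and minus the greatest degree are $G$-invariant
valuations of the domain $R$. They induce valuations of $\CC(X)$ which define
$\xi$ and $-\xi$. Finally, a grading of $R$ is the same as an action of
$\CC^*$, so (b) and (c) are equivalent by the remark preceding the lemma.
\end{proof}

The element $\zeta$ of the linear part of $\overline{\cV}$ thus defines a vector
field in the Lie algebra of $\Aut_G(X)$. With the sign convention of
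\cite{Del20}, its Lie derivative is given by
$L_\zeta f_m=\langle m,\zeta\rangle f_m$. Hence
\begin{equation}
\label{eq_zeta}
L_\zeta s=\langle\lambda-2k\rho_Q,\zeta\rangle\, s
\qquad\text{for } s\in R_{k,\lambda}.
\end{equation}

\section{Special test configurations of spherical varieties}
\label{sec_tc}

\subsection{From test configurations to Rees algebras}

\begin{defn}
A \emph{$G$-equivariant test configuration} for $X$ consists of a normal
$G\times\CC^*$-variety $\cX$, a flat projective morphism $t:\cX\to\CC$ which is
$G$-invariant and $\CC^*$-equivariant, a linearized relatively ample line bundle
$\cL$, and a $G$-equivariant isomorphism of the fiber over $1$ with
$(X,K_X^{-l})$ for some $l>0$. It is \emph{special} if the scheme
$X_0=t^{-1}(0)$ is a normal variety.
\end{defn}

We freely replace $\cL$ by a power, so we assume that $r$ divides $l$. The
choice of its linearization will play no role. The action of $\CC^*$
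identifies $\cX\setminus X_0$ with $X\times\CC^*$, and thus $\CC(X)$ with a
subfield of $\CC(\cX)$. If $\cX$ is special, then $\ord_{X_0}(t)=1$, and
$\ord_{X_0}$ restricts to a $G$-invariant $\ZZ$-valued valuation $v$ of
$\CC(X)$. We call the corresponding element of $\cV\cap\cN$ the \emph{slope}
of $\cX$.

For any $\xi\in\cV\cap\cN$, Lemma~\ref{lem_val} shows that
\begin{equation}
\label{eq_rees}
\cR(\xi)=\bigoplus_{a\in\ZZ}t^{-a}R^{(a)}[t]
\end{equation}
is a subalgebra of $R[t,t^{-1}]$. We grade it by $k$. Its piece $\cR_k(\xi)$ is
spanned by the $t^{-a}s$ with $s\in R_k$ and $w(s)\geq a$.

\begin{prop}
\label{prop_key}
Let $\cX$ be a $G$-equivariant special test configuration of slope $\xi$. Then
$\cX=\Proj\cR(\xi)$, the action of $\Aut_G(X)$ extends to $\cX$, and $X_0$ is
$\QQ$-Fano. For $k$ large and divisible by $l$, there is an isomorphism
\[
H^0(X_0,K_{X_0}^{-k})\simeq\cR_k(\xi)/t\cR_k(\xi)
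\simeq\bigoplus_{\lambda\in\Delta_k}
t^{-\langle\lambda-2k\rho_Q,\xi\rangle}R_{k,\lambda}
\]
which is equivariant for the canonical action of $\CC^*\times\Aut_G(X)$.
\end{prop}

\begin{proof}
Let $\cX^\circ$ be the open set where $t$ is smooth, and let $K$ be the
relative canonical bundle on it. By flatness, $\cX^\circ$ meets each fiber in
its regular locus. Its complement thus has codimension at least two, both in
$\cX$ and in $X_0$. Pull $\sigma$ and $\Omega$ back to $X\times\CC^*$, and view
them as rational sections of $K^{-1}$ and $K$.

We claim that $\sigma$ generates $K^{-1}$ at the generic point of $X_0$. It is
regular there, being a wedge product of vector fields of the $G$-action on
$\cX$, which are tangent to the fibers. By Lemma~\ref{lem_val} we have
$v(x_\alpha)=0$. So the functions $x_\alpha$ and
$u_i=t^{-\langle m_i,\xi\rangle}f_{m_i}$ are units at this point. As relative
forms, $df_{m_i}/f_{m_i}=du_i/u_i$, hence $\Omega$ is regular there as well.
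The claim follows because $\Omega(\sigma)$ is a non zero constant.

The sections of $K^{-k}$ over $X_{\mathrm{reg}}\times\CC^*$ form the space
$R_k[t,t^{-1}]$. Those without a pole along $X_0$ form a $\CC^*$-stable
subspace, which is therefore spanned by elements $t^{-a}s$ with $s\in R_k$. By
the claim, $t^{-a}s$ has order $w(s)-a$ along $X_0$. We conclude that
\[
H^0(\cX^\circ,K^{-k})=\cR_k(\xi).
\]

On $\cX^\circ$, the bundles $\cL$ and $K^{-l}$ are isomorphic away from the
principal prime divisor $X_0$, hence isomorphic. By normality,
$H^0(\cX,\cL^j)=\cR_{jl}(\xi)$ and $\cL|_{X_0}=K_{X_0}^{-l}$. Thus $X_0$ is
$\QQ$-Fano and $\cX=\Proj\cR(\xi)$. This identification is the identity on
$X\times\CC^*$, so it is equivariant. The group $\Aut_G(X)$ preserves each
$R_{k,\lambda}$, hence acts on $\cR(\xi)$ and on $\cX$. Finally, by Serre
vanishing, restriction of sections of $K^{-k}$ to $X_0$ gives the stated
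isomorphism for $k=jl$ large. It is equivariant because restriction to a fiber
is canonical.
\end{proof}

\subsection{Construction}

We recall the proof of a classical fact (see \cite{Pop87} or
\cite[Appendix~D]{Tim11}).

\begin{lem}
\label{lem_U}
Let $A$ be a domain on which $G$ acts rationally by algebra automorphisms. If
$A^U$ is finitely generated and normal, then so is $A$.
\end{lem}

\begin{proof}
The $G$-translates of a finite set of generators of $A^U$ span a finite
dimensional space. The subalgebra it generates is $G$-stable and contains all
highest weight vectors, so it is $A$. Next, $G$ acts rationally on the
normalization $A'$ of $A$. The conductor $\{c\in A \,;\, cA'\subset A\}$ is a
non zero $G$-submodule, so it contains some $0\neq c\in A^U$. If $y\in(A')^U$,
then $cy^j\in A^U$ for all $j\geq0$. As $A^U$ is noetherian and normal, this
forces $y\in A^U$. So $A$ contains all highest weight vectors of $A'$, and
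$A=A'$.
\end{proof}

\begin{prop}
\label{prop_exist}
For $\xi\in\cV\cap\cN$, the scheme $\cX_\xi=\Proj\cR(\xi)$ is a $G$-equivariant
special test configuration of slope $\xi$.
\end{prop}

\begin{proof}
Write $\cR=\cR(\xi)$. It is a domain, and so is $\cR/t\cR$, because $w$ is
additive on products. By Proposition~\ref{prop_pol} and \eqref{eq_hw}, $R^U$ is
the algebra of the monoid of lattice points in a rational polyhedral cone, so it
is finitely generated and normal. The map
$f_m\sigma^k\mapsto t^{-\langle m,\xi\rangle}f_m\sigma^k$ induces algebra
isomorphisms
\[
R^U[t]\simeq\cR^U,\qquad R^U\simeq(\cR/t\cR)^U .
\]
By Lemma~\ref{lem_U}, both $\cR$ and $\cR/t\cR$ are finitely generated and
normal. Moreover $\cR$ is free over $\cR_0=\CC[t]$, and
$\cR[t^{-1}]=R[t,t^{-1}]$. Hence $\cX_\xi$, polarized by $\mathcal{O}(l)$ for
$l$ divisible enough, is a $G$-equivariant special test configuration. By the
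last assertion of Proposition~\ref{prop_pol}, each
$t^{-\langle m,\xi\rangle}f_m$ is a quotient of two elements of some
$\cR_k\setminus t\cR_k$. It thus has order zero along $X_0$, which means that
the slope is $\xi$.
\end{proof}

\subsection{Product test configurations}

The next statement completes the proof of Theorem~B. The isomorphism in it is
not assumed to be equivariant.

\begin{prop}
\label{prop_prod}
The central fiber $X_0$ of $\cX_\xi$ is isomorphic to $X$ if and only if
$-\xi\in\cV$. In that case $\cX_\xi\simeq X\times\CC$, equivariantly under
$G\times\Aut_G(X)$.
\end{prop}

\begin{proof}
If $-\xi\in\cV$, then by Lemma~\ref{lem_lin}, multiplication by $t^{-a}$ on
$R^{(a)}$ defines an equivariant isomorphism of algebras $R[t]\simeq\cR(\xi)$.

Conversely, assume $X_0\simeq X$. We first make the isomorphism equivariant, by
a tangent space argument due to Richardson \cite{Ric82}. We have
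$\cR_k(\xi)\simeq R_k[t]$ as modules over $G$ and $\CC[t]$. For suitable $k$,
this embeds $\cX_\xi$ in $\mathbb{P}(R_k^*)\times\CC$, $G$-equivariantly, each
fiber being embedded by its complete $k$-anticanonical system. All fibers are
then projectively equivalent. They define a morphism from $\CC$ to the fixed
locus $O^G$ of a single $\mathrm{GL}(R_k)$-orbit $O$ in the Hilbert scheme.

Let $Z$ be the centralizer of $G$ in $\mathrm{GL}(R_k)$. For $y\in O^G$, the
surjection of $G$-modules $\mathfrak{gl}(R_k)\to T_yO$ remains surjective on
invariants, so $T_y(Zy)=(T_yO)^G\supset T_y(O^G)$. Every $Z$-orbit in $O^G$ is
therefore open. Since $\CC$ is connected, $X_0$ and $X$ lie in one $Z$-orbit, so
they are isomorphic as $G$-varieties.

Now $t^{-\langle m,\xi\rangle}f_m$ restricts to a non zero rational function on
$X_0$, of weight $m$ under $B$ and of weight $\langle m,\xi\rangle$ under
$\CC^*$. Transporting the action of $\CC^*$ from $X_0$ to $X$ gives
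condition~(c) of Lemma~\ref{lem_lin}, so $-\xi\in\cV$.
\end{proof}

\section{The modified K-stability criterion}
\label{sec_crit}

\subsection{Statement of the criterion}

Let $\cX$ be a special test configuration for $X$, equivariant under the torus
generated by $\zeta$. Choose a basis $s_1,\ldots,s_{N_k}$ of
$H^0(X_0,K_{X_0}^{-k})$ such that $\tau\cdot s_j=\tau^{a_j}s_j$ for
$\tau\in\CC^*$, and $L_\zeta s_j=b_js_j$. The \emph{modified Donaldson-Futaki
invariant} of $\cX$ is
\begin{equation}
\label{eq_DF}
\mathrm{DF}_\zeta(\cX)=-\lim_{k\to\infty}\frac{1}{kN_k}
\sum_{j=1}^{N_k}e^{2b_j/k}\,a_j ,
\end{equation}
the limit being taken over multiples of $l$. This is the algebraic definition
of Berman and Witt Nyström. It agrees with the analytic one up to a positive
factor \cite[Proposition~4.7]{BWN}, and \cite{Del20} uses both. The factor $2$
corresponds to writing the soliton equation as
$\mathrm{Ric}(\omega)-\omega=L_\zeta\omega$ with $\zeta$ a real vector field.

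\begin{defn}
The variety $X$ is \emph{modified K-semistable} for $\zeta$ with respect to
$G$-equivariant special test configurations if $\mathrm{DF}_\zeta(\cX)\geq0$
whenever $\cX$ as above is $G$-equivariant. It is \emph{modified K-stable} with
respect to them if, in addition, equality implies $X_0\simeq X$. Condition~(4)
of Theorem~A is obtained by dropping $G$-equivariance.
\end{defn}

\begin{rem}
In \cite{DS16,BWN} the central fiber is required to be log terminal. This
gives the same class of $G$-equivariant test configurations. Indeed $X_0$ is
spherical, since $\sigma$ does not vanish identically on it, and
$\QQ$-Gorenstein spherical varieties are log terminal
\cite[Proposition~5.6]{Pas17}.
\end{rem}

\begin{thm}
\label{main_thm}
With respect to $G$-equivariant special test configurations, a $\QQ$-Fano
spherical variety $X$ is modified K-semistable for $\zeta$ if and only if
$\bary\in2\rho_Q+\Xi$, and modified K-stable for $\zeta$ if and only if
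$\bary\in2\rho_Q+\mathrm{Relint}(\Xi)$.
\end{thm}

\subsection{Proof of Theorem C}

The function $t$ has weight $-1$ under $\CC^*$ and is killed by $L_\zeta$. By
Proposition~\ref{prop_key} and \eqref{eq_zeta}, the pairs $(a_j,b_j)$ for
$\cX_\xi$ are thus the
\[
\big(\langle\lambda-2k\rho_Q,\xi\rangle,\ \langle\lambda-2k\rho_Q,\zeta\rangle\big),
\qquad\lambda\in\Delta_k,
\]
each repeated $\dim V_\lambda$ times. Corollary~\ref{cor_weyl} turns
\eqref{eq_DF} into
\[
\mathrm{DF}_\zeta(\cX_\xi)
=\int_{\Delta^+}\langle2\rho_Q-p,\xi\rangle\,
e^{2\langle p-2\rho_Q,\zeta\rangle}\,d\mu(p).
\]
This is Theorem~C, with
$C=\int_{\Delta^+}e^{2\langle p-2\rho_Q,\zeta\rangle}d\mu(p)$. \qed

\subsection{Proof of Theorem \ref{main_thm} and Theorem A}

Set $q=\bary-2\rho_Q\in\cM\otimes\RR$. By Theorems~B and~C, semistability means
that $\langle q,\xi\rangle\leq0$ for all $\xi\in\cV\cap\cN$, that is,
$q\in\Xi$. Stability means moreover that every lattice point of the face
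$\overline{\cV}\cap q^\perp$ lies in the linear part of $\overline{\cV}$. Since
$\overline{\cV}$ is a rational polyhedral cone \cite{BP87,Kno91}, its faces are
generated by lattice points. So the condition is that $\overline{\cV}\cap
q^\perp$ be the linear part of $\overline{\cV}$, and this characterizes the
points $q$ of the relative interior of $\Xi$. Theorem~\ref{main_thm} is proved.

It remains to treat conditions (1) and (4) of Theorem~A, for smooth $X$. We use
two general results. First, a Fano manifold admitting a Kähler-Ricci soliton
with vector field $\zeta$ is modified K-stable for $\zeta$ \cite{BWN}. So (1)
implies (4), which trivially implies (3). Second, let a compact group of
automorphisms of a Fano manifold fix $\zeta$ and contain the flow of $J\zeta$,
where $J$ is the complex structure. If the manifold is modified K-stable for
$\zeta$ with respect to the special test configurations equivariant under this
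group, then it admits a soliton with vector field $\zeta$
\cite[Proposition~10]{DS16}. There the isomorphism in the equality case is
required to be equivariant, which Proposition~\ref{prop_prod} provides. Applying
this to a maximal compact subgroup of $G\times\Aut_G(X)$ shows that (3)
implies (1). \qed

\subsection{Example}

Let $\mathrm{SL}_2(\CC)$ act diagonally on $\mathbb{P}^1\times\mathbb{P}^1$,
with affine coordinates $x,y$ on which $B$ acts by affine maps, and let $\alpha$
be the positive root. Then $\cM=\ZZ\alpha$, $2\rho_Q=\alpha$ and
$\Delta^+=[0,2\alpha]$. Up to constants,
\[
f_\alpha=\frac{1}{x-y},\qquad
\sigma=(x-y)\,\partial_x\wedge\partial_y,\qquad
\Omega=d(x+y)\wedge\frac{df_\alpha}{f_\alpha}.
\]
The cone $\cV$ is the half line spanned by the order of vanishing $\xi$ along
the diagonal, and $\langle\alpha,\xi\rangle=-1$. Hence $\zeta=0$, the
barycenter is $4\alpha/3$, and $\mathrm{DF}_0(\cX_\xi)=1/3>0$. The test
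configuration $\cX_\xi$ degenerates the smooth quadric surface to the quadric
cone.

\begin{thebibliography}{BHJ17}

\bibitem[AB04]{AB04}
V.~Alexeev and M.~Brion.
Toric degenerations of spherical varieties.
\emph{Selecta Math. (N.S.)}, 10:453--478, 2004.

\bibitem[BHJ17]{BHJ17}
S.~Boucksom, T.~Hisamoto, and M.~Jonsson.
Uniform K-stability, Duistermaat-Heckman measures and singularities of pairs.
\emph{Ann. Inst. Fourier}, 67:743--841, 2017.

\bibitem[BP87]{BP87}
M.~Brion and F.~Pauer.
Valuations des espaces homogènes sphériques.
\emph{Comment. Math. Helv.}, 62:265--285, 1987.

\bibitem[Bri89]{Bri89}
M.~Brion.
Groupe de Picard et nombres caractéristiques des variétés sphériques.
\emph{Duke Math. J.}, 58:397--424, 1989.

\bibitem[Bri97]{Bri97}
M.~Brion.
Curves and divisors in spherical varieties.
In \emph{Algebraic groups and Lie groups}, pages 21--34. Cambridge Univ. Press, 1997.

\bibitem[BWN]{BWN}
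R.~Berman and D.~Witt Nyström.
Complex optimal transport and the pluripotential theory of Kähler-Ricci solitons.
arXiv:1401.8264.

\bibitem[Del20]{Del20}
T.~Delcroix.
K-stability of Fano spherical varieties.
\emph{Ann. Sci. Éc. Norm. Supér. (4)}, 53:615--662, 2020. arXiv:1608.01852.

\bibitem[Del23]{Del23}
T.~Delcroix.
Uniform K-stability of polarized spherical varieties. With an appendix by Y.~Odaka.
\emph{Épijournal Géom. Algébrique}, 7, Article 9, 2023.

\bibitem[DS16]{DS16}
V.~Datar and G.~Székelyhidi.
Kähler-Einstein metrics along the smooth continuity method.
\emph{Geom. Funct. Anal.}, 26:975--1010, 2016. arXiv:1506.07495.

\bibitem[GH15]{GH15}
G.~Gagliardi and J.~Hofscheier.
Gorenstein spherical Fano varieties.
\emph{Geom. Dedicata}, 178:111--133, 2015.

\bibitem[Gol20]{Gol20}
A.~Golota.
Delta-invariants for Fano varieties with large automorphism groups.
\emph{Internat. J. Math.}, 31, 2020. arXiv:1907.06261.

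\bibitem[Kno91]{Kno91}
F.~Knop.
The Luna-Vust theory of spherical embeddings.
In \emph{Proceedings of the Hyderabad Conference on Algebraic Groups},
pages 225--249. Manoj Prakashan, 1991.

\bibitem[Kno94]{Kno94}
F.~Knop.
The asymptotic behavior of invariant collective motion.
\emph{Invent. Math.}, 116:309--328, 1994.

\bibitem[LL]{LL}
Y.~Li and Z.~Li.
Equivariant $\RR$-test configurations of polarized spherical varieties.
arXiv:2206.04880.

\bibitem[LLW]{LLW}
Y.~Li, Z.~Li, and F.~Wang.
Weighted K-stability of $\QQ$-Fano spherical varieties.
arXiv:2208.02708.

\bibitem[Pas17]{Pas17}
B.~Pasquier.
A survey on the singularities of spherical varieties.
\emph{EMS Surv. Math. Sci.}, 4:1--19, 2017.

\bibitem[Pop87]{Pop87}
V.~L. Popov.
Contraction of the actions of reductive algebraic groups.
\emph{Math. USSR-Sb.}, 58:311--335, 1987.

\bibitem[Ric82]{Ric82}
R.~W. Richardson.
On orbits of algebraic groups and Lie groups.
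\emph{Bull. Austral. Math. Soc.}, 25:1--28, 1982.

\bibitem[Tim11]{Tim11}
D.~A. Timashev.
\emph{Homogeneous spaces and equivariant embeddings}.
Encyclopaedia of Mathematical Sciences 138. Springer, 2011.

\bibitem[Yin]{Yin}
C.~Yin.
Valuative invariants for linearized line bundles on a spherical variety.
arXiv:2402.00269.

\bibitem[Zhe]{Zhe}
R.~Zheng.
K-stability of $\QQ$-Fano spherical varieties via compatible divisors.
arXiv:2601.00054. To appear in \emph{Ann. Inst. Fourier}.

\end{thebibliography}

\end{document}
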